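# Threshold treewidth by a change of base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganian, Schidler, Sorge and Szeider proved that constraint satisfaction is fixed-parameter tractable with respect to threshold treewidth. Their proof computes a tree decomposition with few large-domain variables in each bag. We show that no such decomposition has to be computed. It suffices to write the values of the variables in a suitable base and run the textbook algorithm for ordinary treewidth. The proof takes under a page, and it improves the factor $d^{ck+k+1}$ in their running time to $d^{k+1}$.

## 1. The theorem

A *CSP instance* $I$ has a nonempty set $V$ of variables, a finite domain $D(v)$ for each $v\in V$, and a set of constraints $(S,R)$. The *scope* $S$ is a list of distinct variables, and the *relation* $R$ lists the tuples of values allowed on $S$. The size of $I$ is
$$N=|V|+\sum_{v\in V}|D(v)|+\sum_{(S,R)}|S|\,|R|.$$
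To *solve* $I$ is to find an assignment satisfying all constraints or to report that none exists. Running times are for a unit-cost RAM.

A *tree decomposition* of $I$ is a tree with a *bag* of variables at each node. Every scope must lie in some bag, and the nodes whose bags contain a given variable must form a nonempty subtree. Equivalently, it is a tree decomposition of the *primal graph*, in which two variables are adjacent if they share a scope. Its *width* is the largest bag size minus one, and $\operatorname{tw}(I)$ is the least possible width.

Let $c,d\ge 1$ be integers. A variable $v$ is *light* if $|D(v)|\le d$, and *heavy* otherwise. A decomposition has *load $c$* if every bag contains at most $c$ heavy variables. The *threshold-$d$ load-$c$ treewidth* of $I$ is the least width of a load-$c$ decomposition.

Throughout, $f(w)$ stands for a bound of the form $(w+2)^{O((w+1)^3)}$. It absorbs polynomial factors in $w$, and $f(ck+k)$ is the quantity written $(ck)^{O((ck)^3)}$ in [1].

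### Previous result

The main theorem of Ganian, Schidler, Sorge and Szeider [1, Theorem 3] solves an instance of threshold-$d$ load-$c$ treewidth $k$ in time
$$O\big(d^{\,ck+k+1}N^{c+2}\big)+f(ck+k)\,N .$$
I know of no better bound and no other proof. Their proof has four steps.

1. Replace each heavy vertex of the primal graph by a clique of $k+1$ copies, and apply Bodlaender's treewidth algorithm [2].
2. Repair the resulting decomposition so that each bag contains all or none of the copies of each vertex.
3. Project it back to the primal graph, and prove that the result is a tree decomposition of load $c$.
4. Analyse dynamic programming on load-$c$ decompositions.

### What is new

**Theorem 1.** *Given $c,d\ge1$ and a CSP instance $I$ of size $N$, one can solve $I$ in time*
$$O\big(d^{\,k+1}N^{c+2}\big)+f(ck+k)\,N,$$
*where $k$ is the threshold-$d$ load-$c$ treewidth of $I$. Neither $k$ nor a decomposition is part of the input. In particular, for constant $c$ and $d$, CSP is fixed-parameter tractable with parameter $k$.*

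This implies the theorem of [1]. Its first term is the bound that [1, Theorem 1] obtains when an optimal load-$c$ decomposition is supplied with the input.

The proof is a single reduction to the classical case in which all variables have the same domain. It needs no repair step, no projection, no approximation of threshold treewidth, and no dynamic program adapted to heavy variables.

Writing values as digits is an old idea. Encodings in an arbitrary base are used in SAT solving [5]. Base 2 is discussed in [1, Section 3] and set aside, because it makes the width grow with the domain size. The new point is to take a base of about $dN^{1/(k+1)}$. This is large enough that $k+1$ digits suffice, and small enough that the tables of the classical algorithm stay within the time bound.

## 2. The classical algorithm

We use only the following standard fact, which does not involve thresholds or load. It combines Bodlaender's algorithm [2] with the dynamic program of Dechter and Pearl [3] and Freuder [4]. The proof in [1] also uses both ingredients.

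**Fact.** *Let $b\ge2$ and $w\ge 0$. Let $J$ be a CSP instance with $n$ variables, all with domain $\{0,\dots,b-1\}$, and $m$ constraints of total length $L=\sum|S||R|$. In time*
$$O\big(b^{\,w+1}(n+m)\big)+f(w)(n+L)$$
*one can either solve $J$ or correctly report that $\operatorname{tw}(J)>w$.*

We recall the algorithm so that this form of the bound can be checked. Bodlaender's theorem says that, given an $n$-vertex graph, one can in time $f(w)n$ find a tree decomposition of width at most $w$ with $O(n)$ nodes, or report that none exists. If a scope has more than $w+1$ variables, then $\operatorname{tw}(J)>w$. Otherwise apply Bodlaender's theorem to the primal graph.

Root the tree, store each relation as a Boolean array, and assign each constraint to a bag containing its scope. Working from the leaves up, mark the assignments to each bag that satisfy its constraints and agree with a marked assignment at every child. By induction, these are the assignments that extend to satisfy all constraints in the subtree. Thus $J$ is satisfiable exactly when the root has a marked assignment, and a solution can then be read off downwards.

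Each constraint and each tree edge costs $O(1)$ passes through an array with at most $b^{w+1}$ entries. A pass takes time $O(b^{w+1})$, because a base-$b$ counter changes $O(1)$ digits per step on average.

## 3. Proof of Theorem 1

After sorting, we may rename the values so that $D(v)=\{0,\dots,|D(v)|-1\}$ and discard tuples with a value outside its domain. We may assume that no domain, scope or relation is empty. In particular, $N\ge2$.

**Changing the base.** For an integer $b\ge\max(d,2)$, define an instance $I_b$ with domain $\{0,\dots,b-1\}$ as follows.

- Regard each domain $D(v)$ as an additional unary constraint.
- Replace each variable $v$ by $\lceil\log_b|D(v)|\rceil$ new variables, its *digits*.
- In every constraint, replace each variable by its digits and each value by its base-$b$ expansion.

A variable with only one value gets no digits. A constraint left with an empty scope is always satisfied and is dropped. The solutions of $I_b$ are exactly the solutions of $I$ written in base $b$.

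Let $r\ge0$ be the integer with
$$b^{\,r}<N\le b^{\,r+1}.$$
A light variable has at most one digit, and a heavy variable has at most $r+1$. The instance $I_b$ has at most $\sum_v|D(v)|\le N$ variables and at most $N$ constraints, of total length at most $(r+1)N$.

Consider a load-$c$ decomposition of $I$ of width $k$; we use only its existence. Replacing each variable by its digits gives a tree decomposition of $I_b$, and each bag grows by at most $cr$. Hence
$$\operatorname{tw}(I_b)\le k+cr. \tag{1}$$

**Choosing the base.** Suppose $d\ge2$. For $j=0,1,2,\dots$, apply the Fact to $I_b$ with
$$b=\big\lfloor d\,N^{1/(j+1)}\big\rfloor,\qquad w=j+cr,$$
and stop as soon as $I_b$, and hence $I$, is solved. By (1), this happens in round $k$ at the latest.

We have $b\ge d$, as required. Also $\lfloor dx\rfloor\ge x$ for every real $x\ge1$, so
$$N\le b^{\,j+1}\le d^{\,j+1}N.$$
The left inequality gives $r\le j$, and thus $w\le cj+j$. The right inequality gives
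$$b^{\,w+1}=b^{\,j+1}\,(b^{\,r})^{c}\le d^{\,j+1}N^{c+1}.$$
Therefore round $j$, including the construction of $I_b$, takes time
$$O\big(d^{\,j+1}N^{c+2}\big)+f(cj+j)\,N.$$
The first terms form a geometric series, so summing over $j\le k$ gives the claimed bound.

Finally, if $d=1$, take $b=N$. Light variables now have no digits and heavy variables have one, so $\operatorname{tw}(I_b)\le\min(k,c-1)$. Applying the Fact with $w=0,1,2,\dots$ solves $I$ in time $O(N^{c+1})+f(k)N$. ∎

**Remark.** The decomposition found by the algorithm need not come from a load-$c$ decomposition of $I$. A bag may contain only some digits of a variable, and it may contain digits of many more than $c$ heavy variables. Only the size of its table matters.

This also explains the better bound. Forcing load $c$ as in [1] takes $k+1$ copies of every heavy vertex, whatever $d$ is, which leaves room for $ck+k+1$ light variables in a bag. Here the number of digits falls as $d$ grows.

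## Appendix. If a load-$c$ decomposition is wanted

Theorem 1 does not use the approximation algorithm of [1, Theorem 2]. That result is of independent interest, so we include a short proof. The construction is the one in [1], an instance of the known reduction from weighted to unweighted treewidth (see [6, Section 1]). Only the verification is shortened.

**Proposition 2** ([1, Theorem 2]). *Let $c\ge1$ and $k\ge0$, and let $G$ be an $n$-vertex graph whose vertices are labelled light or heavy. In time $f(ck+k)n$ one can either find a load-$c$ decomposition of $G$ of width at most $ck+k$ with $O(n)$ nodes, or correctly report that $G$ has no load-$c$ decomposition of width at most $k$.*

*Proof.* If $G$ has more than $kn$ edges, its treewidth exceeds $k$, and we reject. Otherwise form a graph $G'$ with one copy of each light vertex and $k+1$ copies of each heavy vertex. Join two distinct copies if their originals are equal or adjacent. As in (1), a load-$c$ decomposition of $G$ of width at most $k$ gives $\operatorname{tw}(G')\le ck+k$. Run Bodlaender's algorithm on $G'$ with this width, and reject if it fails.

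Replace each bag by the set of vertices of $G$ *all* of whose copies lie in it. The copies of a vertex form a clique in $G'$, and so do the copies of the two ends of an edge. Every clique lies in a bag, so every vertex and every edge of $G$ lies in a new bag. The nodes whose new bags contain a given vertex form an intersection of subtrees, hence a subtree. We therefore have a tree decomposition of $G$, and no bag has grown.

A new bag with $c+1$ heavy vertices would come from a bag of size at least $(c+1)(k+1)>ck+k+1$, which is impossible. Finally, contracting tree edges whose bags are nested leaves at most $n$ nodes. ∎
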